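\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf A short proof of Namikawa's characterization of nilpotent orbit closures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

Among the symplectic singularities of Beauville [Be 2], those with a contracting $\mathbf{C}^*$-action serve as local models for all the others. This was predicted by Kaledin [Ka], and proofs have recently been given by Xu and Zhuang [X-Z] in the formal setting and by Odaka [Od] in the analytic setting. This note concerns the models whose coordinate rings are generated in degree $1$.

Let $X = \mathrm{Spec}\, R$ be a normal complex affine variety with a symplectic form $\omega$ on its smooth locus $X_{reg}$. The pair $(X, \omega)$ is a {\em conical symplectic variety} when the following two conditions hold.

(i) There is a grading $R = \oplus_{i \ge 0} R_i$ with $R_0 = \mathbf{C}$, and the associated $\mathbf{C}^*$-action satisfies $s^*\omega = s^l \omega$ $(s \in \mathbf{C}^*)$ for an integer $l = wt(\omega)$.

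(ii) For some resolution $\pi: \tilde{X} \to X$, the pull-back of $\omega$ is the restriction of a holomorphic 2-form $\tilde{\omega}$ on $\tilde{X}$.

The {\em maximal weight} of $X$ is the largest degree occurring in a minimal system of homogeneous generators of $R$. Thus it equals $1$ exactly when $R_1 \neq 0$ and $R_1$ generates $R$.

Symplectic vector spaces are examples of maximal weight $1$. By Panyushev [Pa] and Hinich [Hi], so are the normal nilpotent orbit closures in semisimple Lie algebras, with the Kirillov-Kostant form $\omega_{KK}$. Partial converses were obtained by Namikawa [Na 2] for complete intersections, and by Brion and Fu [B-F] when $wt(\omega) = 1$ and $X$ has a symplectic resolution or an isolated singularity. The full converse is the main theorem of [Na 3], and our aim is to give an elementary proof of it.
\vspace{0.2cm}

{\bf Theorem} (Namikawa). {\em Up to isomorphism, every conical symplectic variety $(X, \omega)$ of maximal weight $1$ is either}

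(i) {\em the vector space $\mathbf{C}^{2d}$ with the form $\omega_{st} = \sum_{i=1}^{d} dz_i \wedge dz_{d+i}$, or}

(ii) {\em a pair $(\bar{O}, \omega_{KK})$, where $O$ is a nilpotent orbit in a complex semisimple Lie algebra and its closure $\bar{O}$ is normal.}
\vspace{0.2cm}

As in [Na 3], we first reduce to the case $wt(\omega) = 1$ (Proposition 1), where $R_1$ is a Lie algebra $\mathfrak{g}$ and $X$ is a coadjoint orbit closure (Proposition 2). The difficulty is to show that $\mathfrak{g}$ is semisimple. Namikawa proves, by means of the Lichnerowicz-Poisson complex, that the adjoint group of $\mathfrak{g}$ is algebraic. If its unipotent radical is non-trivial, he uses Mostow's decomposition and highest weight vectors to construct infinitely many coadjoint orbits in $X$. This contradicts Kaledin's theorem [Ka] that $X$ has finitely many symplectic leaves. The sequel [Na 4], on finite covers of orbit closures, rests on the same argument.

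None of these tools is needed here. They are replaced by one computation (Proposition 3): an element $v$ of an abelian ideal of $\mathfrak{g}$ and a general point $\phi \in X$ determine a linear map $\mathbf{C}^2 \to X$ which pulls $\omega$ back to $\phi(v)\, s^{-1} ds \wedge dt$. The extension property of $\omega$ forbids the pole, so $v = 0$.

Two ideas are borrowed. The open orbit argument of Proposition 2 is the one used by Beauville [Be 1, Corollary 1.8] for contact manifolds with a very ample contact line bundle. The device of combining a dilation by $s$ with $\exp(s^{-1} \mathrm{ad}\, v)$ comes from the proof of [Na 3, Proposition 4]. There it gives, for a specially chosen $v$, a line in our plane, and Namikawa studies the coadjoint orbit of the point $s = 0$ of that line. The new step is to evaluate $\omega$ on the whole plane instead.
\vspace{0.2cm}

From now on $(X, \omega)$ has maximal weight $1$. For $f \in R$, define a vector field $H_f$ on $X_{reg}$ by $\omega(\,\cdot\,, H_f) = df$, and put
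$$ \{f, g\} := \omega(H_f, H_g) = dg(H_f). $$
Normality gives $\Gamma(X_{reg}, \mathcal{O}_X) = R$, so this is a Poisson bracket on $R$. By the homogeneity of $\omega$ we have $\{R_i, R_j\} \subset R_{i+j-l}$.

Since $R_1$ generates $R$, the variety $X$ is a closed cone of positive dimension in the vector space $R_1^*$, and $\mathbf{C}^*$ acts by scalar multiplication. We regard both the points and the tangent vectors of $X$ as linear forms on $R_1$. For $\phi \in X_{reg}$ and $v \in R_1$, the definitions then read
\begin{gather}
\omega_{\phi}(\xi, H_v(\phi)) = \xi(v) \quad \mbox{for all } \xi \in T_{\phi}X, \\
H_v(\phi) \mbox{ is the linear form } w \mapsto \{v, w\}(\phi) \mbox{ on } R_1.
\end{gather}
The line $\mathbf{C}\phi$ lies in $X$, the differentials $dv$ $(v \in R_1)$ span the cotangent space at $\phi$, and $\omega$ is non-degenerate. Hence
\begin{equation}
\phi \in T_{\phi}X = \{H_v(\phi) \mid v \in R_1\}.
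\end{equation}

Fix a dense Zariski open subset $U \subset X_{reg}$ over which $\pi$ is an isomorphism. The extension property of $\omega$ will be used only through the following standard fact.
\vspace{0.2cm}

{\bf Lemma}. {\em Let $F: S \to X$ be a morphism from a smooth irreducible variety such that $F(S)$ meets $U$. Then the 2-form $F^*\omega$, defined on $F^{-1}(X_{reg})$, has no pole along any prime divisor of $S$.}

{\em Proof}. By the valuative criterion for the proper morphism $\pi$, the rational map $\tilde{F} := \pi^{-1} \circ F$ from $S$ to $\tilde{X}$ is defined at the generic point of every prime divisor. The form $\tilde{F}^*\tilde{\omega}$ is holomorphic wherever $\tilde{F}$ is defined, and it agrees with $F^*\omega$ on $F^{-1}(U)$. Q.E.D.
\vspace{0.2cm}

The next statement is [Na 3, Proposition 1], and the inequality $l \geq 1$ in it is [Na 1, Lemma 2.2]. We include a proof of both.
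\vspace{0.2cm}

{\bf Proposition 1}. {\em The weight $l$ of $\omega$ is $1$ or $2$. When $l = 2$, we have $(X, \omega) \cong (\mathbf{C}^{2d}, \omega_{st})$.}

{\em Proof}. Define $F: \mathbf{C} \times X_{reg} \to X$ by $F(s, \phi) = s\phi$, and take a non-zero $v \in R_1$. For $s \neq 0$, homogeneity and (1) give
$$ (F^*\omega)(\partial_s, H_v) = \omega_{s\phi}(\phi, sH_v(\phi)) = s^{l-1}\omega_{\phi}(\phi, H_v(\phi)) = s^{l-1}\phi(v). $$
Thus $l \geq 1$ by the Lemma. If $l \geq 3$, then $\{R_1, R_1\} \subset R_{2-l} = 0$. By (2) and (3) this forces $T_{\phi}X = 0$, whereas $\dim X > 0$.

Let $l = 2$. The brackets $\{v, w\}$ $(v, w \in R_1)$ are then constants, so by (2) each $H_v$ $(v \in R_1)$ is a constant vector field. By (3), the subspace $W := T_{\phi}X$ of $R_1^*$ does not depend on $\phi \in X_{reg}$, and it contains $X_{reg}$. Since $\dim X = \dim W$, we get $X = W$. The functions $\omega(H_v, H_w)$ are constant, so $\omega$ is a linear symplectic form on $W$, and it equals $\omega_{st}$ in a symplectic basis. Q.E.D.
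\vspace{0.2cm}

In Propositions 2 and 3 we suppose that $l = 1$. Then $\mathfrak{g} := R_1$ is a finite-dimensional Lie algebra under the Poisson bracket, $X$ lies in $\mathfrak{g}^*$, and (2) becomes
\begin{equation}
H_v(\phi) = \phi \circ \mathrm{ad}\, v \qquad (v \in \mathfrak{g}, \ \phi \in X_{reg}).
\end{equation}
The coadjoint orbits are the orbits of the group $G$ generated by the linear transformations $\phi \mapsto \phi \circ \exp(\mathrm{ad}\, v)$ of $\mathfrak{g}^*$, where $v \in \mathfrak{g}$.
\vspace{0.2cm}

{\bf Proposition 2}. {\em The smooth locus $X_{reg}$ is a single coadjoint orbit, and $\omega$ is its Kirillov-Kostant form.}

{\em Proof}. For $v \in \mathfrak{g}$, the derivation $\{v, \cdot\}$ of $R$ preserves each of the finite-dimensional spaces $R_i$. Its exponential is therefore an automorphism of $R$, equal to $\exp(\mathrm{ad}\, v)$ on $R_1$. So $G$ preserves $X$, and hence $X_{reg}$.

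For $\phi \in X_{reg}$, the map $\mathfrak{g} \to X_{reg}$ given by $v \mapsto \phi \circ \exp(\mathrm{ad}\, v)$ is a submersion at $0$, by (3) and (4). Thus every $G$-orbit in $X_{reg}$ is open in the Euclidean topology. As $X_{reg}$ is connected, there is only one orbit. Finally, (1) and (4) give
$$ \omega_{\phi}(\phi \circ \mathrm{ad}\, v, \ \phi \circ \mathrm{ad}\, w) = \phi([v, w]), $$
which is the formula defining $\omega_{KK}$. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 3}. {\em The Lie algebra $\mathfrak{g}$ is semisimple.}

{\em Proof}. We have to show that every abelian ideal $\mathfrak{a}$ of $\mathfrak{g}$ is zero. Let $v \in \mathfrak{a}$. Since $[v, [v, \mathfrak{g}]] \subset [\mathfrak{a}, \mathfrak{a}] = 0$, we have $(\mathrm{ad}\, v)^2 = 0$. Take any $\phi \in U$, put $\psi := \phi \circ \mathrm{ad}\, v$, and consider the linear map
$$ F: \mathbf{C}^2 \to \mathfrak{g}^*, \qquad F(s, t) = s\phi + t\psi. $$
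For $s \neq 0$, the point
$$ p := F(s, t) = s\phi \circ \exp\Bigl(\frac{t}{s}\, \mathrm{ad}\, v\Bigr) $$
belongs to $X_{reg}$, because $X_{reg}$ is stable under $\mathbf{C}^*$ and $G$. As $X$ is closed, $F$ maps all of $\mathbf{C}^2$ into $X$.

At such a point $p$, the vectors $\partial F/\partial s = \phi$ and $\partial F/\partial t = \psi$ are tangent to $X$. By (4) and $\psi \circ \mathrm{ad}\, v = 0$, we have $H_v(p) = s\psi$. So (1), applied at $p$ with $\xi = \phi$, says that $\omega_p(\phi, s\psi) = \phi(v)$. In other words,
$$ F^*\omega = \phi(v)\, \frac{ds \wedge dt}{s}. $$
Since $F(1, 0) = \phi \in U$, the Lemma applies and gives $\phi(v) = 0$. Thus the function $v \in R$ vanishes on the dense subset $U$ of $X$, and $v = 0$. Q.E.D.
\vspace{0.2cm}

{\bf Remark}. The model for this computation is the two-dimensional Lie algebra with $[w, v] = v$. Its open coadjoint orbit is $\{v \neq 0\} \subset \mathbf{C}^2$, and $\omega_{KK} = v^{-1} dw \wedge dv$ has a pole along the boundary. The proof shows that any non-zero abelian ideal would produce a copy of this plane inside $X$.
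\vspace{0.2cm}

{\em Proof of Theorem}. By Proposition 1, either we are in case (i) or $l = 1$. Suppose that $l = 1$. Then $\mathfrak{g}$ is semisimple by Proposition 3, and the Killing form identifies $\mathfrak{g}^*$ with $\mathfrak{g}$. By Proposition 2, $O := X_{reg}$ becomes an adjoint orbit and $(X, \omega) = (\bar{O}, \omega_{KK})$. In particular $\bar{O}$ is normal. The characteristic polynomial of $\mathrm{ad}\, x$ is the same for all $x \in O$, and hence for all $x \in \bar{O}$. The cone $\bar{O}$ contains $0$, so all roots of this polynomial are zero. Therefore $O$ is a nilpotent orbit, and we are in case (ii). Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[Be 1] Beauville, A.: Fano contact manifolds and nilpotent orbits, Comment. Math. Helv. {\bf 73} (1998), 566-583

[Be 2] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

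[B-F] Brion, M., Fu, B.: Symplectic resolutions for conical symplectic varieties, arXiv:1310.8193

[Hi] Hinich, V.: On the singularities of nilpotent orbits, Israel J. Math. {\bf 73} (1991), 297-308

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[Na 1] Namikawa, Y.: Equivalence of symplectic singularities, Kyoto J. Math. {\bf 53} (2013), 483-514

[Na 2] Namikawa, Y.: On the structure of homogeneous symplectic varieties of complete intersection, Invent. Math. {\bf 193} (2013), 159-185

[Na 3] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic singularities, Math. Ann. {\bf 370} (2018), 811-818; statements are numbered as in arXiv:1603.06105

[Na 4] Namikawa, Y.: A characterization of nilpotent orbit closures among symplectic singularities II, arXiv:1707.02825

[Od] Odaka, Y.: Symplectic singularity as hyperK\"ahler cone, arXiv:2610.35510

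[Pa] Panyushev, D. I.: Rationality of singularities and the Gorenstein property of nilpotent orbits, Funct. Anal. Appl. {\bf 25} (1991), 225-226

[X-Z] Xu, C., Zhuang, Z.: Stable degeneration, non-degenerate forms, and Kaledin's conjecture (with an appendix by H. Guenancia), arXiv:2606.02401

\end{document}
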